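\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{hyperref}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\qsyn}{\mathrm{qsyn}}
\newcommand{\Nyg}{\mathrm{Nyg}}
\newcommand{\Hom}{\mathrm{Hom}}
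\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\FFG}{\mathrm{FFG}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}

\title{Dieudonn\'e theory via the Cartier pairing and prismatic $F$-gauges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mondal's theorem that finite locally free commutative group schemes of $p$-power rank over a quasisyntomic ring embed fully faithfully into prismatic $F$-gauges. The Chern class of the Cartier pairing shows in one step that the Dieudonn\'e $F$-gauge is well defined, dualizable, and compatible with base change and duality. The only calculation with group schemes takes place over an algebraically closed field. Neither abelian schemes nor $p$-divisible groups are used. We then deduce the classification of $p$-divisible groups, without assuming it over perfectoid rings, and the comparison with classical Dieudonn\'e modules.
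\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$. Over a perfect field of characteristic $p$, finite commutative group schemes of $p$-power rank and $p$-divisible groups are described by their Dieudonn\'e modules. Berthelot--Breen--Messing \cite{BBM} extended this construction to other bases using crystalline cohomology. Ansch\"utz--Le Bras \cite{ALB} used prismatic cohomology \cite{BS} to classify $p$-divisible groups over a quasisyntomic ring $S$. Mondal \cite{Mon} then treated the category $\FFG(S)$ of finite locally free commutative group schemes of $p$-power rank, using the prismatic $F$-gauges of Drinfeld and Bhatt--Lurie \cite{Bha}.

In this paper, we give a simpler proof of Mondal's theorem. We first recall his functor. Below, $R$ runs over the quasiregular semiperfectoid (qrsp) $S$-algebras.

\begin{definition}[Mondal]\label{def:M}
For $G\in\FFG(S)$, let $\cM(G)$ be the sheafification of
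\[R\mapsto\bigl(\tau^{[2,3]}\Fil^\bullet_\Nyg R\Gamma_\Prism(B^2G_R)\bigr)[3],\]
with its Frobenius. For a $p$-divisible group, use $R\mapsto H^2(\Fil^\bullet_\Nyg R\Gamma_\Prism(BG_R))$ instead.
\end{definition}

\begin{theorem}[Propositions \ref{prop:duality} and \ref{prop:ff}]\label{thm:main}
Let $S$ be a quasisyntomic ring. For $G\in\FFG(S)$, the object $\cM(G)$ is a dualizable prismatic $F$-gauge, its formation commutes with base change, and $\cM(G)^*\{-1\}[1]\simeq\cM(G^\vee)$. The functor
\[\cM:\FFG(S)^{\mathrm{op}}\to F\text{-}\mathrm{Gauge}_\Prism(S)\]
is fully faithful.
\end{theorem}

Let us explain the idea. Up to a shift, $\cM(G)$ is the truncation $\tau^{\le1}E(G)$ of an $F$-gauge built from the cohomology of $G$, $G^2$ and $G^3$. The difficulty is that truncation need not respect $F$-gauges, base change or finiteness. Now the Cartier pairing has a Chern class $c$ of degree $1$ in $E(G)\otimes E(G^\vee)$. Suppose that the two factors were minimal complexes $K,K'$ of finite free modules over a local ring, in degrees $\ge0$. If $c$ is nondegenerate over the residue field, its component $(K'^0)^*\to K^1$ is an isomorphism. Since $c$ is a cocycle, the differential $K^1\to K^2$ must vanish. So $\tau^{\le1}K$ is a direct summand of $K$, in duality with $\tau^{\le1}K'$. Proposition \ref{prop:truncation} carries this out for $F$-gauges, and leaves only a calculation over a field.

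\begin{remark}[Earlier proofs]
The proof in \cite{Mon} reaches finite group schemes last. It first treats $p$-divisible groups, using the Grothendieck--Illusie deformation theory and a study of $H^3(BG,\cO)$. It then proves duality for abelian schemes by comparison with the Poincar\'e bundle and \cite[Ch.~5]{BBM}. Finally it resolves $G$ locally by abelian schemes, using Raynaud's theorem. The later theorem of Madapusi--Mondal \cite{MaMo} allows any $p$-adic base. It rests on the algebraicity results of Gardner--Madapusi \cite{GM}, on \cite{Mon}, and again on Raynaud's theorem. The classification of $p$-divisible groups by Hoff--Lau \cite{HL} builds on the crystalline Dieudonn\'e functor. Our proof of Theorem \ref{thm:main}, which is complete at the end of Section \ref{sec:main}, uses none of these results.
\end{remark}

In Section \ref{sec:further}, we deduce the other two theorems stated in the introduction of \cite{Mon}.

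\begin{theorem}[Propositions \ref{prop:pdiv} and \ref{prop:image}]\label{thm:pdiv}
The functor $\cM$ is an antiequivalence from $p$-divisible groups over a quasisyntomic ring $S$ to vector bundles on $\mathrm{Spf}(S)^\syn$ with Hodge--Tate weights in $[0,1]$.
\end{theorem}

\begin{theorem}[Proposition \ref{prop:classical}]\label{thm:classical}
Let $k$ be a perfect field of characteristic $p$, and let $M(G)$ be the classical Dieudonn\'e module of $G\in\FFG(k)$. Then $\sigma^*M(G)\simeq H^2_{\mathrm{crys}}(BG)$ canonically.
\end{theorem}

For essential surjectivity in Theorem \ref{thm:pdiv}, both \cite{ALB} and \cite{Mon} invoke the classification over perfectoid rings \cite[Thm.~17.5.2]{SW}. We replace it by a d\'evissage to groups of order $p$. The essential image in Theorem \ref{thm:main} is described in Corollary \ref{cor:image}.

\begin{remark}[Sources of the ideas]
The deduction of full faithfulness from duality and the description of $\Z_p(1)$ follows \cite{Mon} and \cite{ALB}, where the argument is credited to Mathew. The complex $C(G)$ below, and the construction of a duality map from the Cartier pairing, go back to \cite{BBM}. Proposition \ref{prop:field} is a form of Grothendieck's formula for the Lie complex \cite{MaMe}. We prove it with B\'egueri's resolution \cite{Beg}, a formal version of which is used for connected groups in \cite{KM}. Lemma \ref{lem:smooth} is a low degree counterpart of the calculation of Hodge cohomology of classifying stacks in \cite{Tot}. In \S\ref{sec:image}, the reduction to perfectoid rings adapts arguments of \cite{Lau,ALB}, and the reduction to valuation rings is that of \cite{SW,Ito}. D\'evissage to order $p$ is classical; see for instance \cite{Bre}. The main new point is Proposition \ref{prop:truncation}, which uses the pairing to construct the $F$-gauge.
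\end{remark}

\subsection{Notations and conventions}\label{sec:conventions}
\begin{enumerate}
\item We use $\infty$-categories and cohomological indexing. Tensor products of modules are derived and completed. For a complex $N$, we write $N^*$ for its dual and $N/x$ for the cone of $x$.
\item The site $(S)_\qsyn$ consists of the formal spectra of quasisyntomic rings over $S$. The qrsp rings form a basis \cite[\S4]{BMS}. Finite locally free group schemes are syntomic, so they belong to this site and their torsors are covers.
\item A \emph{geometric point} of a $p$-complete ring is a map to an algebraically closed field of characteristic $p$. Such points detect the vanishing and the Tor amplitude of perfect complexes.
\item Group schemes are commutative, $\omega_G$ is the cotangent module at the origin, and $G^\vee$ is the Cartier dual. An extension of $G\in\FFG(S)$ by $\Gm$ splits fppf locally \cite[VIII, 3.3.1]{SGA7}. Its splittings form a $G^\vee$-torsor, so it also splits quasisyntomic locally.
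\end{enumerate}

\section{Dieudonn\'e $F$-gauges and the Cartier pairing}\label{sec:main}

In this section, we prove Theorem \ref{thm:main}. Throughout, $R$ is a qrsp ring.

\subsection{Preliminaries on $F$-gauges and their realizations}

Let $(\Prism_R,I)$ be the prism of $R$, and let $\cO$ be the ring $\Prism_R$ with its Nygaard filtration $\Fil^i=\varphi^{-1}(I^i)$. Recall from \cite[\S\S7, 12]{BS} that $I=(d)$ is principal, that $\overline\Prism_R=\Prism_R/I$ has bounded $p^\infty$-torsion, and that $\gr^0\cO=R$. The surjection $\Prism_R\to R$ is henselian, because $x^p\in(p,I)$ for $x\in\Fil^1$.

\begin{definition}[{see \cite[\S\S5.5, 6.1]{Bha}}]
A \emph{gauge} is a derived $(p,I)$-complete filtered $\cO$-module $N$. We write $N^u$ for its underlying complex and put $N^\varphi=\Fil^0(N\otimes_{\cO,\varphi}I^\bullet\Prism_R)$, where $I^\bullet$ is indexed by $\Z$. An \emph{$F$-gauge} is a gauge with an isomorphism $N^\varphi\simeq N^u$. Maps of $F$-gauges are computed by
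\[R\Hom_\syn(N,N')=\mathrm{fib}\bigl(R\Hom_\cO(N,N')\xrightarrow{\varphi-1}R\Hom_{\Prism_R}(N^u,N'^u)\bigr),\]
and $R\Gamma_\syn=R\Hom_\syn(\cO,-)$. For quasisyntomic $S$, the category $F\text{-}\mathrm{Gauge}_\Prism(S)$ is the limit of these categories over the qrsp $S$-algebras.
\end{definition}

As a gauge, the Breuil--Kisin twist $\cO\{-1\}$ is free on a generator in $\Fil^1$, which we fix. Thus $R\Gamma_\syn(N\{1\})$ is the fiber of a map $\Fil^1N\to N^u$. Truncations of gauges, and the conditions $D^{\le a}$ and $D^{\ge a}$, are applied to each $\Fil^i$. A gauge is \emph{effective} if $\gr^iN=0$ for $i<0$, and then $N^u=\Fil^0N$.

\begin{construction}[De Rham and Hodge realizations]
Give $R$ the filtration with $\Fil^0=R$ and $\Fil^1=0$. Put
\[N_\dR=N\otimes_\cO R,\qquad \overline N=\bigoplus\nolimits_i\overline N_i=\gr\,N_\dR=\gr\,N\otimes_{\gr\,\cO}R.\]
These functors commute with tensor products and base change, and they preserve $D^{\le a}$. The \emph{Hodge--Tate weights} of $N$ are the $i$ with $\overline N_i\ne0$. We write $\overline N\ge a$ if every $\overline N_i$ is a perfect complex of Tor amplitude in $[a,\infty)$.

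Let $N$ be effective. Then $\gr^0N=\overline N_0$, so
\begin{equation}\label{eq:square}
\Fil^0N_\dR=N^u\otimes_{\Prism_R}R,\qquad \Fil^1N=N^u\times_{\Fil^0N_\dR}\Fil^1N_\dR.
\end{equation}
The cone of $\overline N_0\otimes_R\gr\,\cO\to\gr\,N$ lives in weights $\ge1$. Iterating, we get an exhaustive increasing filtration of $\gr\,N$ whose quotients are induced from the $\overline N_i$. Consequently:
\begin{gather}
\gr^nN\text{ has a filtration with quotients }\overline N_i\otimes_R\gr^{n-i}\cO,\quad i=0,\dots,n;\label{eq:gr}\\
N^\varphi/d\text{ has an exhaustive filtration with quotients }\overline N_i\otimes_{R,\varphi}\overline\Prism_R,\quad i\ge0.\label{eq:conj}
\end{gather}
The last quotient map in \eqref{eq:gr} is the natural map $\gr^nN\to\overline N_n$.
\end{construction}

\begin{lemma}\label{lem:bounds}
Let $N$ be an effective gauge with $\overline N\ge a$. Then $\gr^nN$ and $N^\varphi$ lie in $D^{\ge a}$. If $N$ is an $F$-gauge, the following also hold.
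\begin{enumerate}
\item $N$ and $R\Gamma_\syn(N\{1\})$ lie in $D^{\ge a}$. In particular, $N=0$ if $\overline N=0$.
\item If $\overline N_i=0$ for $i\gg0$, then $N^u$ is perfect.
\item If $a=0$, then every $\Prism_R$-linear map $N^u\to R$ lifts to $\Prism_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $\gr^nN$ follows from \eqref{eq:gr}. By \eqref{eq:conj}, $N^\varphi/d$ is the $p$-completion of a complex of Tor amplitude $\ge a$ over $\overline\Prism_R$. This ring has bounded $p^\infty$-torsion, so $N^\varphi/d\in D^{\ge a}$. By completeness, $N^\varphi\in D^{\ge a}$.

Now let $N^u\simeq N^\varphi$. Induction on $n$ gives $\Fil^nN\in D^{\ge a}$, whence (1). In (2), $N^u$ is $d$-complete and perfect modulo $d$, hence perfect. For (3), put $J=\Fil^1\cO$. By \eqref{eq:conj}, $R\Hom(N^u,J)/d$ is the limit of a tower with successive fibers $\overline N_i^*\otimes_RJ/d\in D^{\le0}$, so it lies in $D^{\le0}$. By completeness, $\Ext^1(N^u,J)=0$.
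\end{proof}

\begin{lemma}[A criterion for perfectness]\label{lem:perfect}
Let $N$ be an effective gauge such that $N^u$ is perfect, $\Fil^iN_\dR=0$ for $i\ge2$, and $\overline N$ is perfect of Tor amplitude in $[a,b]$. Then $N$ is an iterated extension of gauges $L^n[-n]$ for $a\le n\le b$, where each $L^n$ has the form
\begin{equation}\label{eq:split}
(T_0\otimes\cO)\oplus(T_1\otimes\cO\{-1\})
\end{equation}
with $T_0,T_1$ finite projective over $\Prism_R$.
\end{lemma}

\begin{proof}
We may assume $b=0$. The complex $N^u\otimes R$ is an extension of $\overline N_0$ by $\overline N_1$, so $N^u\in D^{\le0}$ by Nakayama's lemma. For $i=0,1$, the map $\Fil^iN\to\Fil^iN_\dR$ has fiber $N^u\otimes\Fil^1\cO\in D^{\le0}$ by \eqref{eq:square}. Hence $H^0(\Fil^iN)\to H^0(\overline N_i)$ is surjective.

Finite projective $R$-modules lift to $\Prism_R$. So there is a map $L\to N$, with $L$ as in \eqref{eq:split}, such that $\overline L\to H^0(\overline N)$ is surjective, and bijective if $a=0$. If $a<0$, its fiber $N'$ satisfies the hypotheses for $[a+1,0]$, and we conclude by induction. If $a=0$, then $\gr\,N'=0$ by \eqref{eq:gr} and $N'^u=0$ by Nakayama's lemma, so $N'=0$.
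\end{proof}

We now recall the general facts on prismatic cohomology that we need. For $X\in(R)_\qsyn$, put $\cH(X)=\Fil^\bullet_\Nyg R\Gamma_\Prism(X)$. This is a sheaf with values in $D^{\ge0}$.

\begin{proposition}[Bhatt--Scholze, Bhatt--Lurie]\label{prop:standard}\leavevmode
\begin{enumerate}
\item $\cH(X)$ is an effective $F$-gauge. The filtered ring $\cH(X)_\dR$ is naturally the Hodge filtered derived de Rham cohomology $\Fil^\bullet\dR_{X/R}$. In particular, $\overline{\cH(X)}_i=\wedge^i\LL_{X/R}[-i]$.
\item If $X$ is syntomic over $R$, then $\cH(X)\otimes\cH(Y)\simeq\cH(X\times Y)$. In particular, $\cH(X)$ commutes with base change in $R$.
\item The first Chern class identifies the sheaf $\Z_p(1)=R\Gamma_\syn(\cH(-)\{1\})$ with the derived $p$-completion of $\Gm[-1]$. Over a perfect field, its Hodge realization $\Gm\to\LL$ is $d\log$, up to a unit.
\end{enumerate}
\end{proposition}

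\begin{proof}
Suppose first that $R$ is perfectoid. The Frobenius identifies $\gr^i_\Nyg$ with the $i$-th step of the conjugate filtration \cite[Thm.~12.2]{BS}, which gives the $F$-gauge condition modulo $d$, hence integrally. The de Rham comparison is \cite[Cor.~5.2.8, Thm.~5.6.2]{BL}. In general, choose a perfectoid ring $R_0$ mapping to $R$, and apply this case to $X$ and to $\mathrm{Spf}(R)$. Then (1) follows from transitivity of tensor products and the filtered isomorphism $\dR_{X/R_0}\otimes_{\dR_{R/R_0}}R\simeq\dR_{X/R}$. By Lemma \ref{lem:bounds}(1), part (2) reduces to the K\"unneth formula for Hodge cohomology. Part (3) is \cite[Thms.~7.5.6, 7.6.2]{BL}.
\end{proof}

\subsection{Truncating a pair of $F$-gauges}

Let $E,E'$ be effective $F$-gauges with $\overline E\ge0$ and $\overline E{}'\ge0$, and let $c\in H^1_\syn(E\otimes E'\{1\})$.

\begin{definition}\label{def:nondeg}
We call $(E,E',c)$ \emph{nondegenerate} if the following hold after base change to every geometric point.
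\begin{enumerate}
\item[(a)] For $i\ge2$, the complexes $\overline E_i$ and $\Fil^iE_\dR$ lie in $D^{\ge2}$, and likewise for $E'$.
\item[(b)] For $i,m\in\{0,1\}$, the component of the Hodge realization $\bar c$ in $H^m(\overline E_i)\otimes H^{1-m}(\overline E{}'_{1-i})$ identifies each factor with the dual of the other.
\end{enumerate}
\end{definition}

\begin{proposition}[Truncation]\label{prop:truncation}
Let $(E,E',c)$ be nondegenerate, and put $P=\tau^{\le1}E$ and $P'=\tau^{\le1}E'$. Then $P$ is an $F$-gauge, its formation commutes with base change, and $\overline P=\tau^{\le1}\overline E$. The cone $Q$ of $P\to E$ has $\overline Q\ge2$. The gauge $P$ satisfies the hypotheses of Lemma \ref{lem:perfect} for $[0,1]$, so it is dualizable. Finally, $c$ lifts uniquely to $P\otimes P'$ and induces an isomorphism $P'^*\{-1\}[-1]\simeq P$.
\end{proposition}

\begin{proof}
\emph{Step 1: we have $\tau^{\ge2}\overline E\ge2$, and for $i=0,1$ every class in $H^1(\overline E_i)$ is $(1\otimes\lambda)(\bar c)$ for some map $\lambda:\overline E{}'_{1-i}\to R$.}

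Weights $i\ge2$ are covered by (a), so let $i\le1$. Represent $\overline E_i$ and $\overline E{}'_{1-i}$ by bounded complexes $K,K'$ of finite projective modules in degrees $\ge0$. The first claim says that the cokernel of $\partial:K^1\to K^2$ is projective. Both claims can therefore be checked after localizing at a maximal ideal, where we may take $K$ and $K'$ minimal. A cocycle representing $\bar c$ has a component in $K^1\otimes K'^0$, which is a map $\gamma:(K'^0)^*\to K^1$. By (b) and minimality, $\gamma$ is an isomorphism. The component of the cocycle equation in $K^2\otimes K'^0$ reads $\partial\gamma=0$. So $\partial=0$. Every linear form on $K'^0$ is a map of complexes $K'\to R$, which gives the second claim.

It follows that $\tau^{\le1}\overline E$ is perfect, of Tor amplitude in $[0,1]$ and of weights in $[0,1]$.

\smallskip
\emph{Step 2: the map $H^1(\Fil^iE)\to H^1(\overline E_i)$ is surjective.}

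We may assume $i\in\{0,1\}$. Put $j=1-i$ and write a given class as $(1\otimes\lambda)(\bar c)$. The map $\lambda$ extends to $\Fil^0E'_\dR/\Fil^{j+1}E'_\dR$, because $\Ext^1_R(\overline E{}'_0,R)=0$. This extension is a filtered map $\lambda_\dR:E'_\dR\to\cO\{-j\}_\dR$. Thus
\[y=(1\otimes\lambda_\dR)(c_\dR)\in H^1(\Fil^iE_\dR)\]
lifts the given class. By Lemma \ref{lem:bounds}(3), the map $E'^u\to R$ underlying $\lambda_\dR$ lifts to $\lambda^u:E'^u\to\Prism_R$. The class $(1\otimes\lambda^u)(c^u)\in H^1(E^u)$ has the same image as $y$ in $H^1(\Fil^0E_\dR)$. By \eqref{eq:square}, $y$ lifts to $H^1(\Fil^iE)$.

\smallskip
\emph{Step 3: $\overline P=\tau^{\le1}\overline E$, and $P$ is an $F$-gauge compatible with base change.}

We have $\overline P\in D^{\le1}$, and $H^1(\overline P)\to H^1(\overline E)$ is surjective by Step 2. So $H^1(\overline Q)=0$ and $\tau^{\ge2}\overline Q=\tau^{\ge2}\overline E$. We show that $\overline Q_n=\tau^{\ge2}\overline E_n$ by induction on $n$. By \eqref{eq:gr}, the induction hypothesis and Step 1, the fiber of $\gr^nQ\to\overline Q_n$ lies in $D^{\ge2}$. Also $\gr^nQ\in D^{\ge1}$, since $Q\in D^{\ge2}$. Hence $\overline Q_n\in D^{\ge1}$, which completes the induction.

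Thus $\overline Q\ge2$, and $Q^\varphi\in D^{\ge2}$ by Lemma \ref{lem:bounds}. As $P^\varphi\in D^{\le1}$, we obtain
\[P^\varphi=\tau^{\le1}E^\varphi\simeq\tau^{\le1}E^u=P^u.\]
So $P$ and $Q$ are $F$-gauges. After any base change, $P$ stays in $D^{\le1}$, and $Q$ stays in $D^{\ge2}$ by Lemma \ref{lem:bounds}(1). Hence the truncation commutes with base change.

\smallskip
\emph{Step 4: Lemma \ref{lem:perfect} applies to $P$.}

The complex $P^u$ is perfect by Lemma \ref{lem:bounds}(2). Hence each $\Fil^iP_\dR$ is perfect, and its vanishing for $i\ge2$ can be checked at geometric points. There $\Fil^iQ_\dR$ is the cone of $p:\Fil^{i-1}Q\to\Fil^iQ$, so it lies in $D^{\ge1}$. By (a), $\Fil^iP_\dR\in D^{\ge2}$. It also lies in $D^{\le1}$, so it is zero.

\smallskip
\emph{Step 5: duality.}

By symmetry, the previous steps apply to $P'$. The cone of $P\otimes P'\to E\otimes E'$ has Hodge realization $\ge2$, so $c$ lifts uniquely by Lemma \ref{lem:bounds}(1). We get a map $P'^*\{-1\}[-1]\to P$, whose source is effective by Step 4. Its Hodge realization is a map of perfect complexes, and is an isomorphism at geometric points by (b). Lemma \ref{lem:bounds}(1) finishes the proof.
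\end{proof}

\subsection{Some calculations with the Cartier pairing}

\begin{construction}\label{cons:E}
An abelian sheaf $G$ has a functorial Breen--Deligne resolution by finite sums of sheaves $\Z[G^n]$ (see \cite[\S2.1]{BBM} and \cite[Thm.~4.5]{Sch}). Its part in degrees $[-2,0]$ is
\[C(G)=\bigl(\Z[G^3]\oplus\Z[G^2]\to\Z[G^2]\to\Z[G]\bigr).\]
The last map is $[x,y]\mapsto[x+y]-[x]-[y]$. The first is given by
\[[x,y,z]\mapsto[y,z]-[x+y,z]+[x,y+z]-[x,y],\qquad[x,y]\mapsto[x,y]-[y,x].\]
The fiber of $C(G)\to G$ lies in $D^{\le-2}$. Hence
\begin{equation}\label{eq:low}
\tau^{\le1}R\Hom(G,\mathcal F)\simeq\tau^{\le1}R\Hom(C(G),\mathcal F)\quad\text{for every sheaf }\mathcal F\in D^{\ge0}.
\end{equation}

For $G\in\FFG(R)$, put $E(G)=R\Hom(C(G),\cH)$. It is a finite limit of the $\cH(G^n)$, so it is an effective $F$-gauge compatible with base change. As $G^n$ is finite and syntomic, $\wedge^i\LL_{G^n/R}[-i]$ is perfect over $R$ of Tor amplitude in $[0,i]$. Thus $\overline{E(G)}\ge0$. For $G,H\in\FFG(R)$, the K\"unneth formula gives
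\begin{equation}\label{eq:kunneth}
R\Gamma_\syn(E(G)\otimes E(H)\{1\})\simeq R\Hom(C(G)\otimes C(H),\Z_p(1)).
\end{equation}
We define $c_G\in H^1_\syn(E(G)\otimes E(G^\vee)\{1\})$ to be the composite
\[C(G)\otimes C(G^\vee)\to G\otimes G^\vee\to\Gm\to\Z_p(1)[1].\]
\end{construction}

For the rest of this subsection, the base is an algebraically closed field $k$ of characteristic $p$, and $\LL=\LL_{-/k}$. The sheaves $\wedge^i\LL[-i]$ and $\Fil^i\dR$ are discrete on qrsp rings \cite[\S8.2]{BMS}, so \eqref{eq:low} applies to them.

\begin{lemma}\label{lem:smooth}
Let $U$ be a smooth affine group scheme over $k$. Invariant forms give an isomorphism $\omega_U\simeq\tau^{\le1}R\Hom(U,\LL)$. For $i\ge2$, both $R\Hom(U,\wedge^i\LL[-i])$ and $R\Hom(U,\Fil^i\dR)$ lie in $D^{\ge3}$.
\end{lemma}

\begin{proof}
By the Breen--Deligne resolution, these complexes are computed by ordinary differential forms on the $U^n$. Using invariant forms, write a $1$-form on $U^n$ as $\sum g_\nu\,dx_\nu$, where the $g_\nu:U^n\to\omega_U$ are regular maps. The coboundary of $g(x)\,dx$ is
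\[(g(x+y)-g(x))\,dx+(g(x+y)-g(y))\,dy.\]
It vanishes exactly when $g$ is constant, so $\Hom(U,\LL)=\omega_U$. A cocycle in degree $1$ is symmetric, so it has the form $f(x,y)\,dx+f(y,x)\,dy$. The coefficient of $dx$ in the cocycle equation gives $f(x+y,z)=f(x,y+z)-f(x,y)$. Setting $x=0$ shows that the cocycle is the coboundary of $f(0,x)\,dx$. So $\Ext^1(U,\LL)=0$.

The last two complexes lie in $D^{\ge i}$. For $i=2$, their $H^2$ consists of $2$-forms $g:U\to\wedge^2\omega_U$ with zero coboundary. The mixed component of this coboundary is the image of $g(x+y)$ under the injection $\wedge^2\omega_U\to\omega_U\otimes\omega_U$. So $g=0$.
\end{proof}

\begin{proposition}\label{prop:field}
For $G\in\FFG(k)$, the triple $(E,E',c)=(E(G),E(G^\vee),c_G)$ is nondegenerate. Moreover, $\dim H^0(\overline E_0)=\dim H^1(\overline E_0)$.
\end{proposition}

\begin{proof}
Let $U^\bullet=\mathcal{H}om(C(G),\Gm)$. Its terms are the unit groups of the finite algebras $\cO(G)$, $\cO(G^2)$ and $\cO(G^3)\times\cO(G^2)$. They are smooth and affine, and $\Lie(U^\bullet)=\overline E_0$. The kernel of $U^0\to U^1$ is $G^\vee$. A point of $Z=\ker(U^1\to U^2)$ defines an extension of $G$ by $\Gm$, which splits fppf locally. Hence $U^0\to Z$ is a $G^\vee$-torsor, and $Z$ is smooth of the same dimension as $U^0$. For $K=(U^0\to Z)$, we therefore have
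\[G^\vee\simeq K,\qquad\Lie(K)=\tau^{\le1}\overline E_0.\]
The second formula gives the equality of dimensions. The first, with Lemma \ref{lem:smooth} and \eqref{eq:low}, gives condition (a) for $E'$.

The $\overline E_0\otimes\overline E{}'_1$-component of $\bar c$ is a map $C(G^\vee)\to\overline E_0\otimes\LL$. It is obtained by applying $d\log$ to the pairing, followed by the K\"unneth projections $\LL_{G^n\times T}\to\cO(G^n)\otimes\LL_T$. For a unit $f$ on $G^n\times T$, this process gives $f^{-1}d_Tf$, which is the Maurer--Cartan form of the unit group of $\cO(G^n)$. So the component is the composite
\[C(G^\vee)\to G^\vee\to U^\bullet\xrightarrow{\theta}\Lie(U^\bullet)\otimes\LL,\]
where $\theta$ is termwise the Maurer--Cartan form. No choice of homotopies is involved, since $R\Hom(U,\LL)\in D^{\ge0}$ for smooth $U$. By naturality of $\theta$, the composite factors through $\theta:K\to\Lie(K)\otimes\LL$.

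Apply Lemma \ref{lem:smooth} to $U^0$ and $Z$. It shows that the adjoint map $\Lie(K)^*\to R\Hom(K,\LL)$ has its cone in $D^{\ge1}$. Thus, for $m=0,1$, the class $\bar c$ induces
\[H^m(\overline E_0)^*\simeq\Ext^{-m}(G^\vee,\LL)=H^{1-m}(\overline E{}'_1).\]
This is (b) for $i=0$. Exchanging $G$ and $G^\vee$ gives the rest of (a) and (b).
\end{proof}

\subsection{Dieudonn\'e $F$-gauges of finite flat group schemes}

\begin{proposition}[Dualizability and duality]\label{prop:duality}
Let $S$ be quasisyntomic and $G\in\FFG(S)$. Then $\cM(G)$ is a dualizable $F$-gauge, compatible with base change, and $\cM(G)^*\{-1\}[1]\simeq\cM(G^\vee)$ naturally. Its value on a qrsp $S$-algebra $R$ is
\[(\tau^{\le1}E(G_R))[1]\simeq\tau^{\le0}R\Hom(G_R,\cH[1]).\]
\end{proposition}

\begin{proof}
For an abelian group $A$, the reduced homology of $K(A,2)$ in degrees $\le3$ is $A$, placed in degree $2$. So the presheaf in Definition \ref{def:M} is $R\mapsto\tau^{\le0}R\Hom(G_R,\cH[1])$, and \eqref{eq:low} identifies it with $(\tau^{\le1}E(G_R))[1]$. Construction \ref{cons:E} commutes with base change, so $(E(G_R),E(G_R^\vee),c_{G_R})$ is nondegenerate by Proposition \ref{prop:field}. By Proposition \ref{prop:truncation}, the values of the presheaf are dualizable $F$-gauges compatible with base change. They form an $F$-gauge over $S$, so the presheaf is already a sheaf. The same proposition gives the duality, which is induced by $c_G$ and hence natural in $R$ and $G$.
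\end{proof}

\begin{proposition}[Full faithfulness]\label{prop:ff}
For $G,H\in\FFG(S)$, the natural map $\Hom(H,G)\to\Map(\cM(G),\cM(H))$ is an equivalence.
\end{proposition}

\begin{proof}
Both sides are limits over qrsp $S$-algebras, so we may assume that $S$ is qrsp. Write $P(G)=\cM(G)[-1]$. We have
\begin{align*}
\Map(P(G),P(H))&\simeq\tau^{\le0}R\Gamma_\syn(P(H)\otimes P(G^\vee)\{1\}[1])\\
&\simeq\tau^{\le0}R\Gamma_\syn(E(H)\otimes E(G^\vee)\{1\}[1])\\
&\simeq\tau^{\le0}R\Hom(H\otimes^LG^\vee,\Z_p(1)[1])\\
&\simeq\Hom(H\otimes G^\vee,\Gm).
\end{align*}
The first map is $u\mapsto(u\otimes1)(c_G)$, an equivalence by duality. The second is an equivalence by Lemma \ref{lem:bounds}(1), as in Step 5 above. The third comes from \eqref{eq:kunneth}, since the fiber of $C(H)\otimes C(G^\vee)\to H\otimes^LG^\vee$ lies in $D^{\le-2}$. The fourth follows from Proposition \ref{prop:standard}(3), since $H$ is killed by a power of $p$.

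For $f:H\to G$, the composite sends $P(f)$ to the pairing $(h,\chi)\mapsto\chi(f(h))$. By Cartier duality, every pairing arises in this way from a unique $f$.
\end{proof}

\section{$p$-divisible groups and classical Dieudonn\'e theory}\label{sec:further}

In this section, we deduce Theorems \ref{thm:pdiv} and \ref{thm:classical}. The base is a qrsp ring $R$ unless we say otherwise.

\subsection{Dieudonn\'e $F$-gauges of $p$-divisible groups}

\begin{lemma}[Exactness]\label{lem:exact}
A short exact sequence $0\to G'\to G\to G''\to0$ in $\FFG(R)$ gives a fiber sequence $\cM(G'')\to\cM(G)\to\cM(G')$.
\end{lemma}

\begin{proof}
We must show that $\Ext^1(G,\cH)\to\Ext^1(G',\cH)$ is surjective, that is, that the fiber of $\cM(G)\to\cM(G')$ lies in $D^{\le0}$. By Lemma \ref{lem:perfect}, it suffices to show that $H^1(\overline{E(G)}_i)\to H^1(\overline{E(G')}_i)$ is surjective at geometric points, for $i=0,1$. By nondegeneracy, its dual is $\Hom(G'^\vee,\mathcal F)\to\Hom(G^\vee,\mathcal F)$ with $\mathcal F=\wedge^{1-i}\LL[i-1]$. This is injective, because $G^\vee\to G'^\vee$ is an epimorphism.
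\end{proof}

\begin{proposition}\label{prop:pdiv}
Over a quasisyntomic ring, $\cM$ is a fully faithful functor from $p$-divisible groups to vector bundles with Hodge--Tate weights in $[0,1]$, and it commutes with base change. An isogeny $G\to G'$ with kernel $H$ gives a fiber sequence $\cM(G')\to\cM(G)\to\cM(H)$.
\end{proposition}

\begin{proof}
It suffices to work over qrsp rings $R$. Put $G_n=G[p^n]$ and $N(G)=\tau^{\le0}R\Hom(G,\cH[1])$. The map $\Ext^1(G,\cH)\to\varprojlim\Ext^1(G_n,\cH)$ is surjective, and so are the transition maps by Lemma \ref{lem:exact}. As $H$ lies in some $G_n$, the same lemma shows that $\Ext^1(G,\cH)\to\Ext^1(H,\cH)$ is surjective. This gives a fiber sequence $N(G')\to N(G)\to\cM(H)$. In particular, $N(G)/p^n\simeq\cM(G_n)$.

By $p$-completeness, $N=N(G)$ is therefore an $F$-gauge, compatible with base change, with $\Fil^iN_\dR=0$ for $i\ge2$. For $K=\overline N\otimes_RR/pR$, the complex $K\oplus K[1]\simeq K/p$ is perfect of Tor amplitude in $[-1,0]$. So $K$ is finite projective, and hence so is $\overline N$. By Lemmas \ref{lem:bounds}(2) and \ref{lem:perfect}, $N$ is a vector bundle with weights in $[0,1]$. In particular, $N=\Ext^1(G,\cH)$. This equals $H^2(BG,\cH)=\cM(G)$, since the second homology sheaf $\wedge^2G$ of $BG$ vanishes for a divisible torsion sheaf.

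Let $G'$ now be any $p$-divisible group. Since $p^n$ kills $\cM(G'_n)$, Proposition \ref{prop:ff} gives
\[\Map(\cM(G),\cM(G'_n))=\varinjlim_m\Map(\cM(G)/p^m,\cM(G'_n))=\varinjlim_m\Hom(G'_n,G_m).\]
The right side is $\Hom(G'_n,G)$. Taking the limit over $n$ proves full faithfulness.
\end{proof}

\subsection{Recovering the classical Dieudonn\'e module}

Let $k$ be a perfect field of characteristic $p$, let $\sigma$ be the Frobenius of $W(k)$, and let $G\in\FFG(k)$. On qrsp $k$-algebras, $\Prism=\mathbb A_{\mathrm{crys}}$ is $p$-torsion free, so it receives no nonzero maps from $G$ or $\wedge^2G$. Hence
\[\mathbb D(G):=\cM(G)^u=\Ext^1(G,\mathbb A_{\mathrm{crys}})=H^2_{\mathrm{crys}}(BG).\]

\begin{lemma}\label{lem:length}
If $G$ has rank $p^n$, then $\mathbb D(G)$ has length $n$.
\end{lemma}

\begin{proof}
By base change and Lemma \ref{lem:exact}, we may assume that $k$ is algebraically closed and that $G$ is $\Z/p$, $\mu_p$ or $\alpha_p$. Then $p$ kills $\mathbb D(G)$. With $E=E(G)$, the de Rham realization gives an exact sequence
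\[H^0(\overline E_0)\xrightarrow{\delta}H^1(\overline E_1)\to\mathbb D(G)\to H^1(\overline E_0)\to0.\]
By Proposition \ref{prop:field}, the neighbors of $\mathbb D(G)$ have the dimensions of $\Hom(G^\vee,\Ga)$ and $\Hom(G,\Ga)$. In the three cases these are $(0,1)$, $(1,0)$ and $(1,1)$. For $\alpha_p$, the map $\delta$ is nonzero: it sends the coordinate $x$ to a class restricting to $dx\ne0$ in $\Omega^1_{\alpha_p}$.
\end{proof}

Recall the definition of $M(G)$ from \cite[Ch.~III]{Dem}. For unipotent $G$, it is $\varinjlim_V\Hom(G,W_n)$, where $a\in W(k)$ acts on $W_n$ by $\sigma^{1-n}(a)$. Its length is $\log_p\mathrm{rank}(G)$. For multiplicative $G$, it is the $W(k)[1/p]/W(k)$-dual of $M(G^\vee)$. Every $G$ is canonically a product of groups of these two kinds.

\begin{proposition}\label{prop:classical}
There is a canonical isomorphism $\sigma^*M(G)\simeq\mathbb D(G)$.
\end{proposition}

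\begin{proof}
By the duality in Proposition \ref{prop:duality}, we may assume that $G$ is unipotent. A $W$-torsor over $G$ is trivial, so extensions of $G$ by $W$ are affine group schemes. By functoriality of Verschiebung, $V_W$ and $V_G$ induce the same operator $V$ on $\Ext^1(G,W)$, which is therefore nilpotent. Also $\Hom(G,W)=0$, since $V_W$ is injective. So the boundary maps of $0\to W\xrightarrow{V^n}W\to W_n\to0$ give a bijection $M(G)\to\Ext^1(G,W)$. It is $\sigma$-linear, since $aV^n(x)=V^n(\sigma^n(a)x)$.

The $\delta$-map $\mathbb A_{\mathrm{crys}}\to W$ lifting the projection to $\Ga$ gives a linear map $\beta:\mathbb D(G)\to\Ext^1(G,W)$. Its image is stable under $V$, by functoriality in $G$ and $k$. The map $\mathbb D(G)\to\Ext^1(G,\Ga)$ is surjective by Step 2 of Proposition \ref{prop:truncation}, and the cokernel of $V$ on $\Ext^1(G,W)$ injects into $\Ext^1(G,\Ga)$. Thus $\beta$ is surjective modulo $V$, hence surjective. By Lemma \ref{lem:length}, it is bijective. Functoriality in $G$ and $k$ also gives compatibility with $F$ and $V$.
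\end{proof}

\subsection{The essential image}\label{sec:image}

For an $F$-gauge $N\in D^{\le0}$, let $\cG(N)$ be the sheaf $X\mapsto R\Hom_\syn(N,\cH(X)[1])$. It lies in $D^{\ge-1}$. For $H\in\FFG(R)$, formula \eqref{eq:low} gives an adjunction
\begin{equation}\label{eq:adjunction}
\Map(N,\cM(H))=\Map(N,E(H)[1])=\Map(H,\cG(N)).
\end{equation}

\begin{lemma}\label{lem:extensions}
For $G\in\FFG(R)$, the unit $G\to\cG(\cM(G))$ is an isomorphism. The essential image of $\FFG(R)$ is closed under extensions.
\end{lemma}

\begin{proof}
By duality, $\cG(\cM(G))$ takes a qrsp ring $R'$ to $R\Gamma_\syn(\cM(G_{R'}^\vee)\{1\})$. So it lies in $D^{\le1}$, and it maps to $R\mathcal Hom(G^\vee,\Z_p(1)[1])=R\mathcal Hom(G^\vee,\Gm)$ with cone in $D^{\ge1}$. Since $\mathcal Ext^1(G^\vee,\Gm)=0$, it is isomorphic to $G$. The unit is thus a map in $\FFG(R)$. It is invertible by \eqref{eq:adjunction}, Proposition \ref{prop:ff} and Yoneda's lemma.

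Given a fiber sequence $\cM(G'')\to N\to\cM(G')$, the sheaf $G=\cG(N)$ is an extension of $G''$ by $G'$. It is a $G'$-torsor over $G''$, hence finite locally free. The natural map $N\to\cM(G)$ is an isomorphism by Lemma \ref{lem:exact} and the five lemma.
\end{proof}

From now on, $\cV$ is a vector bundle on $\mathrm{Spf}(R)^\syn$ with Hodge--Tate weights in $[0,1]$. As a gauge, it is a summand of a finite sum of twists of $\cO$. The condition on weights then forces it to be effective, with $\Fil^i\cV_\dR=0$ for $i\ge2$. By Lemma \ref{lem:perfect}, it has the form \eqref{eq:split}.

\begin{lemma}\label{lem:valuation}
If $R$ is a $p$-complete valuation ring of rank $\le1$ with algebraically closed fraction field, then $\cV$ comes from a $p$-divisible group.
\end{lemma}

\begin{proof}
Here $\Prism_R=A=W(R^\flat)$ and $\Fil^i\cO=(\xi^i)$. A gauge $N$ has transition maps $t:\Fil^{i+1}N\to\Fil^iN$ and maps $u:\Fil^iN\to\Fil^{i+1}N$ given by $\xi$. Suppose that $N$ is effective and $\Fil^iN_\dR=0$ for $i\ge2$. Then $u$ is invertible for $i\ge1$, so $N$ is determined by the maps $t,u$ between $\Fil^0N$ and $\Fil^1N$. We have
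\[N^\varphi=\varphi^*\Fil^1N,\qquad\overline N_0=\mathrm{cone}(t),\qquad\overline N_1=\mathrm{cone}(u).\]
A discrete $F$-gauge of this kind is thus a complete $A$-module $D=N^u$ with semilinear operators $F=\varphi u$ and $V=t\varphi^{-1}$, such that $VF=\xi$ and $FV=\varphi(\xi)$. Call it a \emph{line} if $D$ is free of rank one over $R^\flat$.

\emph{The $F$-gauge $\cV/p$ is an iterated extension of lines.} Over the algebraically closed field $\mathrm{Frac}(R^\flat)$, a semilinear operator is nilpotent or has a nonzero fixed vector. If $Fe=e$, then $Ve=\xi e$. If $F$ is nilpotent, then $\xi=0$ in $R^\flat$, and $V$ preserves $\ker F$ and stabilizes a one-dimensional subspace of it. In both cases we get a one-dimensional subspace stable under $F$ and $V$. Its intersection with $D$ is a direct summand, and we conclude by induction on the rank.

\emph{Every line is in the essential image.} Choose a basis $e$ and write $Fe=a^pe$ and $Ve=be$, so that $ab=\xi$ in $R^\flat$. Rescaling $e$ shows that the ideals $(a)$ and $(b)$ determine the line. The element $a^\sharp b^\sharp$ generates $pR$, and we have $R^\flat/(a)=R/(a^\sharp)$ and $R^\flat/(b)=R/(b^\sharp)$. Hence $\overline N_1$ and $\overline N_0$ are the cones of $a^\sharp$ and $b^\sharp$ on $R$. By Tate--Oort \cite[\S2]{TO}, any two elements whose product generates $pR$ arise from a group of order $p$: there is such a group $G$ with $\omega_G\simeq R/(a^\sharp)$ and $\omega_{G^\vee}\simeq R/(b^\sharp)$.

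Let $k$ be the residue field. By Lemma \ref{lem:length} over $k$, the minimal complex for $\cM(G)^u$ is $A\xrightarrow{f}A$, where $f$ maps to a generator of $pW(k)$. Since $p$ kills $A/(f)$, we get $(f)=(p)$. So $\cM(G)$ is a line. Next, $H^0(\overline{E(G)}{}_0^*)$ is the cokernel of
\[\cO(G^\vee)^{\otimes2}\to\cO(G^\vee),\qquad x\otimes y\mapsto xy-\epsilon(x)y-\epsilon(y)x,\]
where $\epsilon$ is the counit. This cokernel is $\omega_{G^\vee}$. By duality, $H^0(\overline{\cM(G)}_1)=\omega_G$. Thus $\cM(G)$ has the same two ideals as the given line.

By Lemma \ref{lem:extensions}, $\cV/p^n\simeq\cM(G_n)$ with $G_n=\cG(\cV/p^n)$. Applying $\cG$ to the fiber sequences $\cV/p^m\to\cV/p^{m+n}\to\cV/p^n$ shows that the $G_n$ form a $p$-divisible group. Its $F$-gauge is $\varprojlim\cV/p^n=\cV$.
\end{proof}

\begin{lemma}\label{lem:lift}
Zariski locally on $\mathrm{Spf}(R)$, the $F$-gauge $\cV$ is pulled back from a vector bundle with weights in $[0,1]$ over a perfectoid ring.
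\end{lemma}

\begin{proof}
We may assume that the gauge $\cV$ has a basis, with weights $w_\nu\in\{0,1\}$. Write $R=R_0/J$ with $R_0$ perfectoid. Put $A=\Prism_{R_0}$, let $\xi$ generate $\Fil^1A$, and take $d=\varphi(\xi)$. By Proposition \ref{prop:standard}(1) over $R_0$, we have $\Prism_R/(\xi,\Fil^2)=H^0(\dR_{R/R_0}/\Fil^2)$. Before $p$-completion, the right side is $R_0/J^2$, so $R_0$ surjects onto it. As $\xi^2\in\Fil^2$, it follows that $A\to\Prism_R/\Fil^2$ is surjective.

The Frobenius of $\cV$ has matrix $g\Delta$, where $g$ is invertible and $\Delta=\mathrm{diag}(d^{w_\nu})$. A change of basis $s\equiv1\pmod{\Fil^1}$ replaces $g$ by $s^{-1}g\Delta\varphi(s)\Delta^{-1}$. Put $a_0=1$ and $a_{n+1}=d\varphi(a_n)$, so that $a_n\in(p,d)^n$. Start with $g_0=g$ and $\gamma_0=0$. Suppose that $g_n\equiv\gamma_n\pmod{a_n\Prism_R}$, where $\gamma_n$ is a matrix over $A$. By the surjectivity above, there is $\gamma_{n+1}\equiv\gamma_n\pmod{a_nA}$ with $g_n\equiv\gamma_{n+1}\pmod{a_n\Fil^2}$. Then $\gamma_{n+1}$ is invertible over $\Prism_R$, and $s_n=g_n\gamma_{n+1}^{-1}\equiv1\pmod{a_n\Fil^2}$. Since $\varphi(\Fil^2)\subset(d^2)$, the change of basis $s_n$ replaces $g_n$ by
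\[g_{n+1}=\gamma_{n+1}\Delta\varphi(s_n)\Delta^{-1}\equiv\gamma_{n+1}\pmod{a_{n+1}\Prism_R}.\]
The products $s_0\cdots s_n$ and the matrices $\gamma_n$ converge. So we may assume that $g$ comes from a matrix $\gamma$ over $A$. Replace $R_0$ by its $p$-completed localization at the image of $\det\gamma$, which is perfectoid and still maps to $R$. Then $\gamma$ is invertible, and $\gamma\Delta$ defines the required bundle.
\end{proof}

\begin{proposition}\label{prop:image}
Over a quasisyntomic ring, every vector bundle $F$-gauge with Hodge--Tate weights in $[0,1]$ comes from a $p$-divisible group.
\end{proposition}

\begin{proof}
We use two facts about perfectoid rings. Every perfectoid ring has a $p$-complete arc cover by a product of valuation rings as in Lemma \ref{lem:valuation} \cite[Rmk.~8.9]{BS}. Finite projective modules over perfectoid rings $R$, and over the rings $W(R^\flat)$, satisfy descent for such covers \cite[Thm.~1.2, Cor.~4.2]{Ito}.

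It follows that finite locally free group schemes, $p$-divisible groups, and maps of vector bundle $F$-gauges descend along these covers, as they do along quasisyntomic covers. By full faithfulness, membership in the essential image can be checked on a cover of either kind. By Lemma \ref{lem:lift}, we may thus assume that $R=\prod R_\alpha$ is a product of valuation rings as above, and that $\cV$ has constant rank.

Lemma \ref{lem:valuation} gives $p$-divisible groups $G_\alpha$ over the $R_\alpha$, whose height is this rank by Lemma \ref{lem:length}. The Hopf algebras $\prod_\alpha\cO(G_\alpha[p^n])$ define a $p$-divisible group $G$ over $R$. Since $\Fil^i\Prism_R=\prod\Fil^i\Prism_{R_\alpha}$, a vector bundle is the product of its restrictions to the $R_\alpha$. Hence $\cM(G)\simeq\cV$.
\end{proof}

\begin{corollary}\label{cor:image}
Let $S$ be quasisyntomic. The essential image of $\FFG(S)$ consists of the $F$-gauges that are, quasisyntomic locally, cones of isogenies between vector bundles with Hodge--Tate weights in $[0,1]$.
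\end{corollary}

\begin{proof}
By Theorem \ref{thm:pdiv}, such an isogeny comes from an isogeny of $p$-divisible groups. If $H$ is its kernel, the cone is $\cM(H)$ by Proposition \ref{prop:pdiv}. These local groups descend by Proposition \ref{prop:ff}. Conversely, by Raynaud's theorem \cite[Thm.~3.1.1]{BBM}, every $H\in\FFG(S)$ is Zariski locally the kernel of an isogeny of $p$-divisible groups, and Proposition \ref{prop:pdiv} applies again.
\end{proof}

\begin{remark}
The converse just proved amounts to the local existence of such a resolution. It is the only place where Raynaud's theorem appears, and Theorems \ref{thm:main}, \ref{thm:pdiv} and \ref{thm:classical} do not depend on it.
\end{remark}

\end{document}
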